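\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\del}{\partial}
\newcommand{\cT}{\mathcal{T}}

\title[Absolutely exotic diffeomorphisms and families]{Absolutely exotic diffeomorphisms and families on contractible 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact contractible smooth $4$-manifold admits an absolutely exotic diffeomorphism. We also construct, for all $N$ and $r$, infinitely many compact contractible $4$-manifolds $C$ such that the kernel of $\pi_n(\Diff(C))\to\pi_n(\Homeo(C))$ contains $\Z^r$ for every $n\le N$. The first result combines the exotic diffeomorphism of $S^4$ found by Kang, Park and Taniguchi with a determination of the relative mapping classes that die when the boundary is allowed to move. The second comes from confining families of Auckly--Ruberman type to contractible submanifolds.
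\end{abstract}

\maketitle

\section{Main results}
\label{sec:main}

Let $W$ be a compact oriented smooth $4$-manifold with boundary. Write $\Diff(W)$ and $\Homeo(W)$ for its groups of diffeomorphisms and homeomorphisms, and add a subscript $\del$ for the subgroups fixing a neighborhood of $\del W$ pointwise. Put
\[
K_n(W)=\ker\bigl(\pi_n(\Diff(W))\to\pi_n(\Homeo(W))\bigr).
\]
Following Konno, Mallick and Taniguchi \cite{KMT25}, we call the non-trivial elements of $K_n(W)$ \emph{absolutely exotic}. Those of the corresponding kernel for $\Diff_\del(W)$ are \emph{relatively exotic}.

Relatively exotic diffeomorphisms of contractible $4$-manifolds were found in \cite{KMT23,KMPW,KLMM,KPT24}. By attaching the invertible cobordisms of Akbulut and Ruberman \cite{AkR} to such examples, \cite[Theorem~1.1]{KMT25} produced infinitely many contractible $C$ for which $K_0(C)$ has an element of infinite order. Since then, Kang, Park and Taniguchi \cite{KPT26} have detected an exotic diffeomorphism of every homotopy $4$-sphere; one for $S^4$ had been announced in \cite{GGH}. Sadykov \cite{Sad} gives conditional examples of every finite order on homotopy spheres. In positive degrees, Watanabe's classes \cite{Wat} make $K_n(D^4)$ infinite for certain $n$. The examples for general $n$ in \cite[Section~4]{KMT25}, which come from work of Auckly and Ruberman \cite{AuR}, have $b_2\ge 2n+2$.

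We extend the theorem of \cite{KMT25} in two directions. First, absolutely exotic diffeomorphisms exist with no hypothesis on the contractible manifold.

\begin{thm}
\label{thm:every}
Every compact contractible smooth $4$-manifold $C$ admits an absolutely exotic diffeomorphism. It can be chosen to have order $2$ in $\pi_0(\Diff(C))$.
\end{thm}

Second, classes of infinite order occur in every degree and with every finite rank.

\begin{thm}
\label{thm:degrees}
Let $N\ge0$ and $r\ge1$. There are infinitely many compact contractible smooth $4$-manifolds $C$, with pairwise non-homeomorphic hyperbolic boundaries, that have the following property. For each $0\le n\le N$, the group $K_n(C)$ contains a subgroup isomorphic to $\Z^r$, and there is a homomorphism $K_n(C)\to\Z^r$ that is injective on this subgroup and vanishes on all classes supported in a $4$-ball.
\end{thm}

In particular, $\Z^r$ is a direct summand of $K_n(C)$ for $1\le n\le N$, and our classes are independent of Watanabe's. The case $N=0$, $r=1$ recovers \cite[Theorem~1.1]{KMT25}. Large rank in degree $0$ can also be extracted from \cite{KMPW} and \cite{KMT25}, so the main content of Theorem~\ref{thm:degrees} lies in positive degrees.

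Theorem~\ref{thm:every} is deduced from \cite{KPT26} and the next result. It shows that a contractible manifold rarely needs to be enlarged in order to pass from relative to absolute. Let $i\colon\Diff_\del(C)\hookrightarrow\Diff(C)$ be the inclusion.

\begin{thm}
\label{thm:kernel}
Let $C$ be a compact contractible smooth $4$-manifold with $\del C\not\cong S^3$. The image of
\[
i_*\colon\pi_0(\Diff_\del(C))\to\pi_0(\Diff(C))
\]
is $K_0(C)$. If $\del C$ is Seifert fibered, the kernel is infinite cyclic, generated by the boundary Dehn twist. Otherwise $i_*$ is injective.
\end{thm}

For irreducible $\del C$ this follows from known results, by the argument used in \cite{KMT25} when $\pi_1(\Diff(\del C))=0$. The new case is that of a reducible boundary, where $\pi_1(\Diff(\del C))$ can be infinitely generated \cite{KaM}. Its proof also gives examples in which the boundary alone forces classes of infinite order, whatever the smooth structure on $C$.

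\begin{cor}
\label{cor:seifert}
Let $r\ge2$, and let $Y_1,\dots,Y_r$ be Seifert homology spheres other than $S^3$, oriented as boundaries of negative definite plumbings. Then $K_0(C)$ contains $\Z^r$ for every compact contractible smooth $4$-manifold $C$ bounded by $Y_1\#\cdots\#Y_r$.
\end{cor}

Boundary sums of suitably oriented Casson--Harer manifolds \cite{CH} are examples.

\begin{rem}
We do not prove that $K_0(C)$ has an element of infinite order for \emph{every} $C$. For $C=D^4$ this would say that $\pi_0(\Diff(S^4))$ is not a torsion group. Nor do we obtain infinite rank for a single $C$; see \cite{KoM} for an obstruction to doing so by localizing the known examples.
\end{rem}

Theorems~\ref{thm:every} and~\ref{thm:kernel} and Corollary~\ref{cor:seifert} are proved in Section~\ref{sec:absolute}, and Theorem~\ref{thm:degrees} in Section~\ref{sec:higher}. Only Theorem~\ref{thm:every} depends on \cite{KPT26}.

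\section{Three-handle cobordisms}
\label{sec:cobordism}

A based loop $\gamma$ in $\Diff(Y)$, taken smooth and stationary near its endpoints, defines a diffeomorphism $\tau_\gamma(y,t)=(\gamma_t(y),t)$ of $Y\times[0,1]$. Using a collar, we regard $\tau_\gamma$ as a diffeomorphism of any $4$-manifold having $Y$ as a boundary component. We first recall what is known about such loops for irreducible $Y$.

\begin{lem}
\label{lem:irreducible}
Let $Q\not\cong S^3$ be an irreducible integral homology sphere. Then evaluation $\pi_1(\Diff(Q))\to\pi_1(Q)$ is injective. The group $\pi_1(\Diff(Q))$ is trivial if $Q$ is not Seifert fibered. It is infinite cyclic, generated by the circle action, if $Q$ is Seifert fibered with infinite fundamental group.
\end{lem}

\begin{proof}
By geometrization, $Q$ is Haken, hyperbolic or Seifert fibered. The identity component of $\Diff(Q)$ is contractible if $Q$ is not Seifert fibered \cite{Hat76,Hat83,Iva,Gab01}. It is homotopy equivalent to the acting circle if $Q$ is Seifert fibered with infinite fundamental group \cite{Hat76,Hat83,Iva,MS}, and a regular fiber then has infinite order in $\pi_1(Q)$. For the Poincar\'e sphere it is homotopy equivalent to the isometry group $SO(3)$ \cite{BaKl}, whose essential loop evaluates to the element $-1$ of the binary icosahedral group.
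\end{proof}

For the rest of this section, $Y=Y_1\#\cdots\#Y_r$ is the prime decomposition of an integral homology sphere, with $r\ge2$. Fix a system $\Sigma_0\subset Y$ of $r-1$ spheres realizing it. Attaching $3$-handles to $Y\times[0,1]$ along $\Sigma_0\times\{1\}$ gives a cobordism $U$ from $Y$ to $Y_1\sqcup\dots\sqcup Y_r$.

\begin{thm}
\label{thm:twist}
For every loop $\gamma$ in $\Diff(Y)$, the class of $\tau_\gamma$ in $\pi_0(\Diff_\del(U))$ is trivial.
\end{thm}

We use a theorem of Boyd, Bregman and Steinebrunner \cite{BBS24}. A \emph{separating system} is a finite union $\Sigma\subset Y$ of disjoint unparametrized $2$-spheres such that every component of the surgered manifold $Y_\Sigma$ is irreducible. The systems in which no two spheres are isotopic form a topological poset $\mathcal S$ under inclusion, and their theorem says that the realization of its nerve is contractible.

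Theorem~\ref{thm:twist} is a four-dimensional companion to the splitting map of \cite{BBS26}, which goes back to a proposal of Hatcher. The delicate point is to make handle cancellations canonical, since an ambiguity by a diffeomorphism of $D^4$ would destroy our application.

\begin{proof}
In Steps 1--3, diffeomorphisms and isotopies fix a neighborhood of $Y\times\{0\}$ and are unrestricted on the other boundary components.

\emph{Step 1: a covering space.}
For a separating system $\Sigma$, form $U_\Sigma$ from $Y\times[0,1]$ by attaching $3$-handles along $\Sigma\times\{1\}$ and then a $4$-handle to each $S^3$ component of $Y_\Sigma$. Thus $U=U_{\Sigma_0}$. The choices involved are tubular neighborhoods $S^2\times[-1,1]\to Y$ modulo $O(3)\times O(1)$, and parametrizations of the $3$-spheres modulo $O(4)$. They form a contractible space \cite{Sma,Hat83}. Hence the sets
\[
\mathcal E_\Sigma=\{\text{isotopy classes of diffeomorphisms }U\to U_\Sigma\}
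\]
are well defined and form a covering space $\mathcal E\to\mathcal S$. Transporting the choices by $\gamma_t$ shows that the monodromy along $t\mapsto\gamma_t(\Sigma_0)$ is composition with $\tau_\gamma$.

\emph{Step 2: adding a sphere.}
Let $\sigma$ be a sphere disjoint from $\Sigma$, and let $Q$ be the component of $Y_\Sigma$ containing it. Let $O(3)$ act on $\R^3\times\R$ through the first factor.

If $Q\not\cong S^3$, then $\sigma$ bounds a unique ball in $Q$. Choose a chart $D^3\times[0,1]$ in a collar of $Q\subset\del U_\Sigma$, with $D^3\times\{1\}\subset Q$, in which $\sigma$ is an orbit. Then $U_{\Sigma\cup\sigma}$ is obtained by attaching a $3$-handle and a $4$-handle to this chart.

If $Q\cong S^3$, take as chart the $4$-handle $D^4$ on $Q$, parametrized so that $\sigma$ is an orbit. Then $U_{\Sigma\cup\sigma}$ is obtained by replacing this chart with a collar of $Q$, a $3$-handle and two $4$-handles.

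In both cases the action extends over the new handles, and the modified chart is equivariantly diffeomorphic to the original one relative to its frontier. Such equivariant diffeomorphisms correspond to reflection-equivariant diffeomorphisms between the $O(2)$-fixed sets, which are $2$-disks. Any two are therefore isotopic, by \cite{Sma} applied to a half-disk. The chart is unique up to isotopy and linear symmetries \cite{Cer}. We thus obtain a well-defined isotopy class
\[
\theta_\sigma\colon U_\Sigma\to U_{\Sigma\cup\sigma},
\]
which is natural under isotopies of $(\Sigma,\sigma)$.

\emph{Step 3: adding two spheres.}
We claim that $\theta_\sigma\theta_{\sigma'}=\theta_{\sigma'}\theta_\sigma$ for disjoint $\sigma$ and $\sigma'$. If the spheres lie in different components of $Y_\Sigma$, or bound disjoint balls in a component other than $S^3$, the charts can be taken disjoint. Otherwise they bound nested balls or lie in the same $S^3$, and there is a single chart in which both are orbits. All four maps can then be chosen equivariant on this chart and its modifications, and equal to the identity elsewhere. The two composites agree by the uniqueness in Step~2.

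Consequently, each inclusion $\Sigma\subset\Sigma'$ gives a bijection $\mathcal E_\Sigma\to\mathcal E_{\Sigma'}$, continuously and compatibly with composition. So $\mathcal E$ extends to a covering of the realization of the nerve of $\mathcal S$, and has trivial monodromy. This means that $\tau_\gamma$ is isotopic to the identity of $U$ relative to $Y\times\{0\}$.

\emph{Step 4: the other boundary components.}
This isotopy restricts to a loop $\gamma_j$ in $\Diff(Y_j)$ for each $j$. Let $c_j\in\pi_1(Y_j,p_j)$ be the track of a point $p_j$. Then $\tau_\gamma$ acts on $\pi_1(U,p_j)$ as conjugation by $c_j^{\pm1}$. It also acts trivially, being supported in a collar of $Y\times\{0\}$. The free product $\pi_1(U)=\pi_1(Y_1)*\cdots*\pi_1(Y_r)$ has trivial center, so $c_j=1$. By Lemma~\ref{lem:irreducible}, each $\gamma_j$ is null-homotopic. Hence the isotopy can be deformed to one that fixes a neighborhood of all of $\del U$.
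\end{proof}

\begin{lem}
\label{lem:arcs}
Let $C$ be a compact contractible smooth $4$-manifold bounded by $Y$, and put $P=C\cup_YU$. Then $\pi_0(\Diff_\del(C))\to\pi_0(\Diff_\del(P))$ is injective, and its image has finite index.
\end{lem}

\begin{proof}
Attach the $3$-handles one at a time, and let $W\subset W'$ be consecutive stages. Both have $\pi_1=\pi_2=0$. Removing a neighborhood of the cocore arc from $W'$ gives back $W$, so there are homotopy fiber sequences
\begin{gather*}
\Diff_\del(W)\to\Diff_\del(W')\to\Emb_\del(D^1\times D^3,W'),\\
\Omega SO(3)\to\Emb_\del(D^1\times D^3,W')\to\Emb_\del(D^1,W'),
\end{gather*}
where embeddings are fixed near the two ends. The space $\Emb_\del(D^1,W')$ is connected by general position. By Dax's theorem, in the form \cite[Theorem~0.3]{Gab21}, the kernel of $\pi_1(\Emb_\del(D^1,W'))\to\pi_2(W')$ is a quotient of $\Z[\pi_1(W')\setminus\{1\}]$. So this space is simply connected. Since $\pi_1(SO(3))=\Z/2$ and $\pi_2(SO(3))=0$, the space $\Emb_\del(D^1\times D^3,W')$ has at most two components, each simply connected. The first sequence now gives the result.
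\end{proof}

\section{Relative and absolute mapping classes}
\label{sec:absolute}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Put $Y=\del C$. Restriction to the boundary gives exact sequences
\begin{equation}
\label{eq:les}
\pi_{n+1}(\Diff(Y))\to\pi_n(\Diff_\del(C))\xrightarrow{i_*}\pi_n(\Diff(C))\to\pi_n(\Diff(Y)).
\end{equation}
Take $n=0$. The group $\pi_0(\Homeo_\del(C))$ is trivial \cite{OP}, so the image of $i_*$ lies in $K_0(C)$. The reverse inclusion holds because $\pi_0(\Diff(Y))\to\pi_0(\Homeo(Y))$ is injective \cite{Cer}.

The kernel of $i_*$ consists of the twists $\tau_\gamma$. If $Y$ is reducible, they are trivial in $P$ by Theorem~\ref{thm:twist}, and hence in $C$ by Lemma~\ref{lem:arcs}. If $Y$ is irreducible and not Seifert fibered, they are trivial by Lemma~\ref{lem:irreducible}.

Suppose $Y$ is Seifert fibered. It is not the Poincar\'e sphere, by Rokhlin's theorem, so the kernel is generated by the boundary Dehn twist. This twist has infinite order by the following theorem of \cite{KPT24}, applied to $C$ or $-C$:
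\begin{itemize}
\item[($*$)] Let $Q\not\cong S^3$ be a Seifert homology sphere, oriented as the boundary of a negative definite plumbing. On any simply connected smooth filling $W$ of $Q$ with $b^-(W)=0$, the boundary Dehn twist has infinite order in $\pi_0(\Diff_\del(W))$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Kang, Park and Taniguchi \cite[Theorem~1.1 and its proof]{KPT26} construct an involution of $S^4$ that is isotopic to a diffeomorphism $f_0$ supported in a ball. They show that $f_0$, implanted in any smooth $\mathbb F_2$-homology $4$-sphere, is not smoothly isotopic to the identity. Since $\pi_0(\Diff_\del(D^4))\cong\pi_0(\Diff^+(S^4))$, the class of $f_0$ in $\pi_0(\Diff_\del(D^4))$ has order $2$.

Implant $f_0$ in $C$ to obtain $\kappa\in\pi_0(\Diff_\del(C))$. This class is topologically trivial by the Alexander trick. It is smoothly non-trivial in the double of $C$, so it has order $2$. If $\del C\not\cong S^3$, the kernel of $i_*$ is torsion-free by Theorem~\ref{thm:kernel}, and so $i_*\kappa\ne1$. If $\del C\cong S^3$, every loop in $\Diff(S^3)$ extends over $D^4$ \cite{Hat83}. Every element of $\ker i_*$ then becomes trivial in the homotopy sphere $C\cup D^4$, whereas $\kappa$ does not.
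\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seifert}]
The manifold $P=C\cup U$ is simply connected, with $H_2(P)=0$ and $\del P=\bigsqcup_j Y_j$. The Dehn twists $\tau_1,\dots,\tau_r$ along its boundary components commute. Suppose that $\prod_j\tau_j^{k_j}=1$ in $\pi_0(\Diff_\del(P))$, and fix $j$. For each $l\ne j$, cap off $Y_l$ with its star-shaped negative definite plumbing, with orientation reversed. The circle action extends over this plumbing, so $\tau_l$ becomes trivial. The result is a simply connected positive definite filling of $Y_j$, and ($*$) gives $k_j=0$.

Thus $\pi_0(\Diff_\del(P))$ contains $\Z^r$. By Lemma~\ref{lem:arcs} so does $\pi_0(\Diff_\del(C))$, which is isomorphic to $K_0(C)$ by Theorem~\ref{thm:kernel}.
\end{proof}

\section{Homotopy groups in every degree}
\label{sec:higher}

Auckly and Ruberman \cite{AuR}, generalizing \cite{Rub}, raise the degree of a family by trivializing it in two ways after a stabilization. The two trivializations differ by a reflection of the new $S^2\times S^2$. We shall realize both of them inside a neighborhood of a capped surface whose caps intersect, which adds no second homology to the support. The localization theorem of \cite{KMPW} in degree $0$ uses pseudo-isotopy theory instead.

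\subsection{Families and their invariants}

A \emph{family} is a smooth bundle of compact oriented $4$-manifolds, trivialized on a collar of the fiberwise boundary. For $n\ge1$, a family over $S^n$ with fiber $E$ over the base point represents an element of $\pi_{n-1}(\Diff_\del(E))$. A family over $S^0$ is a pair of manifolds with the same boundary. If $x$ is such a family and $E\subset X$, we write $x_X$ for its union with the constant family on the exterior of $E$.

Put $S=S^2\times S^2$. Let $R$ be the product of reflections of the two factors, isotoped to fix a ball. It acts by $-1$ on $H_2(S)$. On a connected sum $X\#nS$, it gives diffeomorphisms $R_1,\dots,R_n$ with disjoint supports, and hence a multiple mapping torus $\cT_n(X)$ over $T^n$.

Let $M$ be closed and simply connected with $b^+(M)\ge n+3$, and let $\mathfrak t$ be a spin$^c$ structure of formal dimension $-n$. We need three facts from Seiberg--Witten theory.
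\begin{itemize}
\item[(SW1)] A family with fiber $M$ over a closed $n$-manifold, with monodromy preserving $\mathfrak t$, has an invariant in $\Z/2$. For such a family over a compact $(n+1)$-manifold, the invariants over the boundary components sum to zero \cite{BK,Kon}.
\item[(SW2)] An orientation of $H^+(M)$ lifts the invariant to a characteristic class in $H^n(\,\cdot\,;\Z)$ of families whose monodromy preserves $\mathfrak t$ and this orientation. Reversing the orientation changes the sign of the class \cite{Kon}.
\item[(SW3)] Suppose $M=\bar X\#nS$ with $b^+(\bar X)\ge n+3$, and $\mathfrak t$ is the sum of a spin$^c$ structure $\mathfrak s$ on $\bar X$ and the spin structure on $nS$. Then the invariant of $\cT_n(\bar X)$ is $\SW(\bar X,\mathfrak s)$ modulo $2$ \cite{BK}.
\end{itemize}

\subsection{The ambient manifolds}

We want a Stein domain in which a single stabilization creates many spheres of square $+1$. The following construction is in the spirit of \cite{AY}.

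\begin{lem}
\label{lem:block}
There are a simply connected Stein domain $Z$ with intersection form $\langle1\rangle$, and a simply connected $Z'$ with the same boundary, such that:
\begin{itemize}
\item $Z'$ contains an embedded sphere of square $+1$;
\item for every $k\ge1$, there is a diffeomorphism $(\natural^kZ)\#S\to(\natural^kZ')\#S$ that is the identity on the boundary and carries $H_2(S)$ onto $H_2(S)$.
\end{itemize}
\end{lem}

\begin{proof}
The Akbulut cork $W$ is described by a link of two unknots with linking number $\pm1$, one dotted and the other $0$-framed. It is a Stein domain, and the meridian $\eta$ of the dotted circle has a Legendrian representative with $tb=0$ \cite{AM}. Exchanging the dot and the $0$ gives a contractible $W'$ with the same boundary, in which $\eta$ bounds the cocore of the $2$-handle.

In either diagram, replacing the dot by a $0$ is surgery on a circle. Both surgeries give the same manifold, which has even intersection form. Hence $W\#S\cong W'\#S$ relative to the boundary. Applying this to one summand after another gives $(\natural^{3k}W)\#S\cong(\natural^{3k}W')\#S$ relative to the boundary, and on both sides the second homology is $H_2(S)$.

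Define $Z$ and $Z'$ by attaching a $(+1)$-framed $2$-handle along $\eta\#\eta\#\eta$ to $\natural^3W$ and $\natural^3W'$ respectively. This knot has a Legendrian representative with $tb=2$, so $Z$ is Stein. It is slice in $\natural^3W'$, which gives the sphere. The diffeomorphisms above extend over the handles.
\end{proof}

Put
\[
X_m=\natural^m(Z\#\CPb),\qquad X_{m,n}=X_m\#nS,
\]
and let $X'_m$ be obtained from $X_m$ by replacing the first $Z$ with $Z'$. These manifolds are simply connected, and their boundaries are homology spheres. Boundary sums give inclusions $X_{m,n}\subset X_{m',n'}$ for $m\le m'$ and $n\le n'$. We shall increase $m$ freely, without changing notation. A surface bounded by a framed knot is called \emph{framed} if the framing extends over its normal bundle.

\begin{lem}
\label{lem:surfaces}
Let $E\subset\operatorname{int}X_{m,n}$ be a compact codimension-$0$ submanifold with simply connected exterior, and let $\lambda\subset\del E$ be a framed link. After increasing $m$, the components of $\lambda$ bound pairwise disjoint surfaces in the exterior of $E$, whose union has simply connected complement there. They can be taken to be of any one of the following kinds:
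\begin{itemize}
\item[(a)] embedded disks in $X_{m,n}$, not necessarily framed;
\item[(b)] framed embedded connected oriented surfaces in $X_{m,n}$;
\item[(c)] framed immersed disks in $X_{m,n}$, each with signed count of double points equal to zero;
\item[(d)] framed embedded disks in $X_{m,n+1}$, each having intersection number zero with all classes in the last copy of $S$.
\end{itemize}
\end{lem}

\begin{proof}
Increasing $m$ provides new $\CPb$ summands, which allow us to blow up any finite set of points in the exterior. Start with generically immersed disks bounded by $\lambda$, and blow up all intersections and self-intersections. Then blow up at least one further point of each disk, and enough points that the framing it induces is below the given one. Each disk now has a dual exceptional sphere that misses the other disks. So all meridians are null-homotopic in the complement, proving (a).

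Tubing a disk into a closed surface with normal Euler number $+1$ raises the induced framing by one. The tube can be chosen to miss the other disks and the dual spheres. For (b), use embedded surfaces generating $H_2$ of new copies of $Z$. For (c), use immersed spheres in these classes, with kinks added to make the signed count of double points zero. For (d), use the $k$ disjoint spheres of square $+1$ in $(\natural^kZ)\#S$ given by Lemma~\ref{lem:block}, which are orthogonal to $H_2(S)$.
\end{proof}

The next lemma is a form of Casson's finger move trick \cite{Cas}.

\begin{lem}
\label{lem:finger}
Let $\alpha$ and $\beta$ be transverse, properly embedded, oriented compact surfaces in a compact oriented $4$-manifold, each with simply connected complement. After finger moves of $\beta$ through $\alpha$, the complement of $\alpha\cup\beta$ has abelian fundamental group.
\end{lem}

\begin{proof}
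This group is finitely generated, and it is normally generated by the meridians of either surface. So it is generated by finitely many based meridians $u_i$ of $\alpha$, and also by finitely many based meridians $v_j$ of $\beta$. A finger move along the arc determined by the two basings adds the relation $[u_i,v_j]=1$. Perform one for every pair $(i,j)$.
\end{proof}

These finger moves change $\beta$ itself only by an isotopy.

\subsection{Raising the degree}

Call a compact connected $4$-dimensional $2$-handlebody \emph{thin} if its fundamental group is free and $H_2=0$. A thin manifold has $H^2=0$.

\begin{defn}
\label{def:seed}
An \emph{$n$-seed} consists of a connected $2$-handlebody $E\subset\operatorname{int}X_{m,n}$ for some $m\ge1$, a framed link $\mu\subset\del E$, and a family $x$ over $S^n$ with fiber $E$ over the base point, subject to the following conditions.
\begin{enumerate}
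\item The exterior of $E$ is simply connected.
\item The manifold $\hat E$ obtained from $E$ by attaching $2$-handles along $\mu$ is thin, and $x_{\hat E}$ extends to a family $F$ over $D^{n+1}$.
\item If $n=0$, then $x_{X_m}$ is the pair $(X_m,X'_m)$. If $n\ge1$, there is a cobordism of families, over a connected base, from $x_{X_{m,n}}$ to $\cT_n(X_m)\sqcup\cT_n(X'_m)$. It carries a local system $\Lambda$ of subgroups of the fiberwise $H_2$, with trivial monodromy, which restricts to $H_2(X_m)$, $H_2(X_m)$ and $H_2(X'_m)$ on these three families.
\end{enumerate}
\end{defn}

The handles in (2) are attached abstractly, not inside $X_{m,n}$. A seed remains a seed when $m$ is increased.

\begin{prop}
\label{prop:seed}
There is an $n$-seed for every $n\ge0$.
\end{prop}

The proof uses the following construction twice. Suppose that some intersection points of two transverse oriented surfaces are grouped in pairs of opposite sign, the points of each pair lying on the same two components. Choose disjoint Whitney circles and push them radially to the boundary of a regular neighborhood of the surfaces, with their Whitney framings. We call the result a \emph{Whitney link}. Attaching $2$-handles along it provides disjoint framed embedded Whitney disks, across which the paired points can be removed by an isotopy of one surface.

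\begin{proof}
\emph{The case $n=0$.}
We begin as in the proof of the cork theorem \cite{CFHS,Mat}. By Lemma~\ref{lem:block}, $X_1\#S\cong X'_1\#S$ contains spheres $A$ and $B$ of square zero, with $A\cdot B=1$, which are factors of $S$ in the first and second decomposition respectively. Write $/A$ and $/B$ for surgery on these spheres. The two surgeries yield $X_1$ and $X'_1$.

Apply Lemma~\ref{lem:finger}, and let $L$ be a regular neighborhood of $A\cup B$. The first homology of its exterior is the cokernel of $H_2(X_{1,1})\to H^2(L)$. This vanishes because $A$ and $B$ span a unimodular lattice, so the exterior is simply connected. Put $E=L/A$ and $x=(L/A,L/B)$. Since $L$ is built from $A\times D^2$ by attaching $1$-handles and a $2$-handle, $E$ is a $2$-handlebody. Conditions (1) and (3) hold.

Let $\mu$ be a Whitney link pairing all but one of the $2k+1$ points of $A\cap B$, and attach handles along it to get $\hat L\simeq S^2\vee S^2\vee\bigvee^kS^1$. In $\hat L$, the sphere $B$ is isotopic to one meeting $A$ exactly once. The two spheres then have a punctured $S$ as a neighborhood, and either surgery turns it into a ball. Hence $\hat L/A\cong\hat L/B$ relative to the boundary, and $\hat L\cong\hat E\#S$. This proves (2).

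\medskip
Now let $(E,\mu,x)$ be an $n$-seed. We construct an $(n+1)$-seed in four steps.

\emph{Step 1: comparing two trivializations.}
Suppose $E\subset W$. An embedding $\Delta\colon\hat E\to W$ that is the identity on $E$ turns $F$ into an extension $F_\Delta$ of $x_W$ over $D^{n+1}$. Two such embeddings give a family
\[
x(\Delta,\Delta')=F_\Delta\cup F_{\Delta'}
\]
over $S^{n+1}$ with fiber $W$. It depends only on the isotopy classes of $\Delta$ and $\Delta'$ relative to $E$. If these classes coincide, it is a double and so extends over $D^{n+2}$.

By Lemma~\ref{lem:surfaces}(b), $\mu$ bounds a framed surface $T$ in $X_{m,n}$, with one component for each component of $\mu$, such that $E^+=E\cup(T\times D^2)$ has simply connected exterior. Choose a geometric symplectic basis $\{a_i,b_i\}$ of curves on $T$. Consider the link in $\del E^+$ formed by the curves $a_i\times\{1\}$ and $b_i\times\{-1\}$, with their surface framings.

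Given a system $\alpha$ of disjoint framed disks outside $E^+$ bounded by the $a_i\times\{1\}$, compressing $T$ along $\alpha$ gives framed disks bounded by $\mu$. These determine an embedding $\Delta_\alpha$ of $\hat E$. A system $\beta$ for the $b_i\times\{-1\}$ likewise gives $\Delta_\beta$. We have
\begin{equation}
\label{eq:caps}
\alpha\cap\beta=\emptyset\quad\Longrightarrow\quad
\Delta_\alpha\text{ is isotopic to }\Delta_\beta\text{ relative to }E.
\end{equation}
This is a standard property of capped surfaces \cite[Chapter~2]{FQ}. Indeed, attaching $3$-dimensional $2$-handles to $T\times[-1,1]$ along all these curves produces a union of $3$-balls, in which the two compressions are isotopic relative to their boundary. Taking the product with an interval proves \eqref{eq:caps}. It also identifies a regular neighborhood of $E^+\cup\alpha\cup\beta$ with $\hat E$.

\emph{Step 2: the new family.}
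Put $X=X_{m,n+1}$ and $R=R_{n+1}$, and let $S$ denote the last summand. Then $R$ is the identity near $E^+$. Lemma~\ref{lem:surfaces}(d) gives disjoint systems $\alpha$ and $\beta$ in $X$ that are orthogonal to $H_2(S)$. The cycle $R\beta_j-\beta_j$ lies in $S$ and is orthogonal to $H_2(S)$, so it is null-homologous there. Therefore
\begin{equation}
\label{eq:zero}
\alpha_i\cdot R\beta_j=\alpha_i\cdot\beta_j=0\qquad\text{for all }i,j.
\end{equation}
Apply Lemma~\ref{lem:finger} to $\alpha$ and $R\beta$ in the exterior of $E^+$, obtaining a system $\beta'$ isotopic to $R\beta$. Let $E'$ be a regular neighborhood of $E^+\cup\alpha\cup\beta'$, and put
\[
x'=x(\Delta_\alpha,\Delta_{\beta'}),
\]
a family over $S^{n+1}$ with fiber $E'$.

The manifold $E'$ is a $2$-handlebody. If $\alpha$ and $\beta'$ meet in $2k$ points, it is homotopy equivalent to $\hat E$ with $2k$ pairs of points identified. Thus $E'\simeq\hat E\vee\bigvee^{2k}S^1$. In particular $H^2(E')=0$, so the exterior of $E'$ has trivial first homology. Its fundamental group is abelian, and (1) follows.

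\emph{Step 3: condition (2).}
By \eqref{eq:zero}, there is a Whitney link $\mu'\subset\del E'$ pairing all points of $\alpha\cap\beta'$. Each of its components runs once over the two new circles belonging to its pair, and over no other new circle. Attaching handles along $\mu'$ therefore gives $\hat E'\simeq\hat E\vee\bigvee^kS^1$, which is thin.

In $\hat E'$, the system $\beta'$ can be isotoped off $\alpha$ relative to $E^+$. By \eqref{eq:caps}, $\Delta_\alpha$ and $\Delta_{\beta'}$ are isotopic there. So $x'_{\hat E'}$ extends over $D^{n+2}$.

\emph{Step 4: condition (3).}
In $X$ we have isotopies $\Delta_{\beta'}\simeq R\Delta_\beta\simeq R\Delta_\alpha$ relative to $E$, the second by \eqref{eq:caps}. Hence $x'_X\cong x(\Delta_\alpha,R\Delta_\alpha)$. This family consists of two copies of $F_{\Delta_\alpha}$, glued by the automorphism $R$ of $x_X$.

Consider the mapping torus of that automorphism, a family over $S^n\times S^1$. It extends by $F_{\Delta_\alpha}$ over the trace of surgery on $S^n\times\{\mathrm{pt}\}$, and the family at the other end is $x'_X$. On the other hand, take the cobordism in (3) for $x$, or the product cobordism if $n=0$. Add the summand $S$ in its trivialized collar and form the mapping torus of $R$. This gives a cobordism from the same family over $S^n\times S^1$ to $\cT_{n+1}(X_m)\sqcup\cT_{n+1}(X'_m)$. Concatenate the two cobordisms.

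Since $R$ acts trivially on $\Lambda$, it remains only to extend $\Lambda$ over the $(n+1)$-handle of the trace. For $n\ge1$ this is automatic, because the attaching sphere is connected. For $n=0$, the family $F_{\Delta_\alpha}$ gives a diffeomorphism
\[
\psi\colon X_m\#S\to X'_m\#S
\]
that is the identity on the exterior $G_0$ of $\Delta_\alpha(\hat E)$. On both sides $\Lambda=H_2(S)^\perp$. As $H^2(\hat E)=0$, the group $H_2(G_0)$ surjects onto the second homology of both manifolds. For $s\in H_2(S)$ and $c\in H_2(G_0)$, the number $s\cdot c$ is computed in the exterior of $E$, which the two manifolds share. Thus $\psi_*s\cdot c=s\cdot c$ for all $c$, and $\psi_*s=s$ by unimodularity. So $\Lambda$ extends. The handle joins two different components of the base, and hence creates no monodromy.
\end{proof}

\subsection{Contractible supports}

\begin{prop}
\label{prop:hull}
Let $(E,\mu,x)$ be an $n$-seed with $n\ge1$. After increasing $m$, there is a compact contractible $V$ with $E\subset V\subset\operatorname{int}X_{m,n}$ such that $x_V$ is trivial in $\pi_{n-1}(\Homeo_\del(V))$.
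\end{prop}

\begin{proof}
Neighborhoods of the disks in Lemma~\ref{lem:surfaces}(c) are disjoint kinky handles attached along the framed link $\mu$. Their union with $E$ again has simply connected exterior, so we can repeat the construction along their standard framed double point loops. After four rounds we obtain $E^*\subset X_{m,n}$, with simply connected exterior, consisting of $E$ and disjoint Casson towers of height $4$ attached along $\mu$. It is a $2$-handlebody homotopy equivalent to a wedge of $\hat E$ with circles, so it is thin.

Since $\pi_1(\del E^*)\to\pi_1(E^*)$ is onto, some link in $\del E^*$ represents a free basis of $\pi_1(E^*)$. Attach $2$-handles along it inside $X_{m,n}$, using Lemma~\ref{lem:surfaces}(a). The resulting $V$ is simply connected and acyclic, hence contractible.

A Casson tower of height $4$ contains a flat topological disk bounded by its attaching circle, respecting the framing. This is Cha and Powell's sharpening \cite[Theorem~A]{CP} of Freedman's theorem \cite{Fre}. Hence $E\subset V$ extends to a topological embedding of $\hat E$, and $\Diff_\del(E)\to\Homeo_\del(V)$ factors through $\Diff_\del(\hat E)$. There $x$ is trivial by (2).
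\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
For $1\le n\le N+1$ and $1\le j\le r$, take a copy $(V_{n,j},x_{n,j})$ of a contractible manifold and family over $S^n$ given by Propositions~\ref{prop:seed} and~\ref{prop:hull}. Let $V$ be the boundary sum of all the $V_{n,j}$.

By Myers' theorem \cite{Mye}, the circle $S^1\times\{\mathrm{pt}\}$ in the boundary of $V\natural(S^1\times D^3)$ is homotopic to a hyperbolic knot $J$. Fix a reference framing of $J$, and let $C_k$ be the result of attaching a $2$-handle along $J$ with framing $-k$. Each $C_k$ is contractible. By Thurston's Dehn surgery theorem \cite{Thu}, $\del C_k$ is hyperbolic for large $k$, and the volumes converge strictly from below to that of the complement of $J$. So infinitely many of these boundaries are distinct.

Fix $(n,j)$, with $V_{n,j}\subset X_{m,n}$ and $m\ge n+3$. The Stein domain $\natural^mZ$ has a simply connected symplectic cap \cite{EMM}. After blowing up, $X_m$ therefore lies in a closed simply connected symplectic manifold $\bar X_0$. Let $H$ be the double of the boundary sum of the other summands of $V$; it is a homotopy sphere. Then $V\natural(S^1\times D^3)$ embeds in $\bar X_0\#H\#nS$ so that $V_{n,j}$ has its given position, the other summands of $V$ lie outside $X_{m,n}$, and $J$ is null-homotopic in the exterior. Take an immersed disk for $J$ there, and blow up its double points and some further points. For all large $k$, this extends the embedding to
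\[
C_k\subset M=\bar X\#nS,\qquad \bar X=\bar X_0\#H\#\ell\,\CPb,
\]
where $\ell$ depends on $k$.

By Taubes' theorem \cite{Tau} and the blow-up formula for negative definite summands \cite{KoMT}, $\bar X$ has a spin$^c$ structure $\mathfrak s$ of formal dimension $0$ with odd invariant. Let $\bar X'$ be obtained from $\bar X$ by replacing $X_m$ with $X'_m$. It splits off a $\CP$ and has $b^+\ge2$, so all its Seiberg--Witten invariants vanish.

Close up the cobordism in Definition~\ref{def:seed}(3) with the constant family $\bar X\setminus X_m$. The second homology of each fiber is the orthogonal sum of $\Lambda$, $H_2(\bar X\setminus X_m)$ and an even lattice. The class dual to $c_1(\mathfrak s)$ lies in the first two summands, so it defines a monodromy-invariant spin$^c$ structure of formal dimension $-n$. At all three ends it is the spin structure on $nS$. Let $\mathfrak t$ be its value on the fiber $M$ of $(x_{n,j})_M$. By (SW1) and (SW3), the invariant of that family is $1+0\in\Z/2$.

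The group $\Diff_\del(C_k)$ acts trivially on $H_2(M)$. Thus (SW2) gives a homomorphism
\[
\phi_{n,j}\colon\pi_{n-1}(\Diff_\del(C_k))=\pi_n(B\Diff_\del(C_k))\to\Z
\]
with $\phi_{n,j}(x_{n,j})$ odd. If a family is supported away from the support of $R_1$, then $R_1$ is an automorphism of it that preserves $\mathfrak t$ and reverses the orientation of $H^+(M)$. Its integer invariant then equals its own negative, and vanishes. This applies to $x_{n,j'}$ for $j'\ne j$. After an isotopy in $M$, it also applies to every class supported in a ball.

The classes $x_{n,1},\dots,x_{n,r}$ commute, having disjoint supports. They therefore generate a copy of $\Z^r$ on which $(\phi_{n,1},\dots,\phi_{n,r})$ is injective. They are topologically trivial by Proposition~\ref{prop:hull}.

Finally, the identity component of $\Diff(\del C_k)$ is contractible \cite{Gab01}. By \eqref{eq:les}, $i_*$ is an isomorphism in positive degrees. In degree $0$ it is an isomorphism onto $K_0(C_k)$, by Theorem~\ref{thm:kernel}. So the subgroup and the homomorphism pass to $K_{n-1}(C_k)$ for every $1\le n\le N+1$.
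\end{proof}

\end{document}
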